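\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\rd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Gaps between critical zeros]{Gaps between critical zeros of $\mathrm{GL}(2)$ $L$-functions of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic newform or a weight zero Maass newform, with no restriction on its level or nebentypus. We show that, for all large $T$, the function $L(1/2+it,f)$ has a zero of odd order with
\[
T\leqslant t\leqslant T+T^{2/5-\delta},
\]
where $\delta>0$ is an absolute constant. For non-square level, $2/5$ is the exponent that corresponds to estimates of Weyl strength.
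\end{abstract}

\subjclass[2020]{11F66, 11M41, 11L07}
\keywords{$L$-functions, critical zeros, Weyl barrier, bilinear exponential sums}
\maketitle

\section{Introduction}

\subsection*{Backgrounds}

How long can a segment of the critical line be without containing a zero of a given $L$-function? The question goes back to Hardy's proof \cite{Hardy} that $\zeta(s)$ has infinitely many critical zeros. Call $\theta$ a \emph{gap exponent} for an $L$-function if, for every $\varepsilon>0$ and all large $T$, it has a zero $1/2+it$ with
\[
T\leqslant t\leqslant T+T^{\theta+\varepsilon}.
\]
Hardy and Littlewood \cite{HL} obtained $\theta=1/4$ for $\zeta(s)$. Later work brought this down to the Weyl exponent $1/6$ and then below it; for instance, Karatsuba \cite{Kar} obtained $5/32$.

In degree two, Wilton \cite{Wil} proved the analogue of Hardy's theorem for Ramanujan's $L$-function. Hafner \cite{Haf} showed that a positive proportion of the zeros are critical for holomorphic eigenforms of full level, but results on proportions do not control every short interval. The basic gap exponent in degree two is $1/2$, found by Potter and Titchmarsh \cite{PT} for Epstein zeta functions.

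For holomorphic cusp forms of full level, Jutila \cite[Chapter 4]{Jut} used his transformation method to obtain
\begin{equation}\label{eq: Jutila}
\theta=1/3.
\end{equation}
The argument depends on the conductor $q$ in an essential way. Hardy's method leads to the behaviour of the form near the real point $1/\sqrt q$, and this point is a cusp only when $q$ is a square. The same difficulty arises for the Epstein zeta function of a positive integral binary form. There Jutila and Srinivas \cite{JS} obtained $\theta=5/11$, which Baier, Srinivas and Sangale \cite{BSS} reduced to
\begin{equation}\label{eq: BSS}
\theta=3/7.
\end{equation}
We are not aware of a smaller published exponent for general cusp forms of non-square level.

As explained in \S\ref{sec: comparison}, an estimate of Weyl strength gives $\theta=2/5$. In the subconvexity problem for $L(1/2+it,f)$, Weyl strength was reached by Good \cite{Good}, and for holomorphic forms of arbitrary level by Booker, Milinovich and Ng \cite{BMN}. It was surpassed only recently, for full level, by Holowinsky, Munshi, Sharma and Streipel \cite{HMSS}. Our aim is to pass the corresponding barrier in the problem of gaps.

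\subsection*{Main results}

Let $f$ be a cuspidal newform of level $q$ and any nebentypus. It is either holomorphic of weight $k\geqslant1$, or a Maass form of weight $k=0$ with spectral parameter $t_f$. Put $F(z)=(\Im z)^{k/2}f(z)$ and normalize so that
\begin{equation}\label{eq: Fourier}
F(x+iy)=\sum_{n\neq0}\frac{\lambda(n)}{\sqrt{|n|}}W(ny)e(nx),\qquad \lambda(1)=1.
\end{equation}
In the holomorphic case $W(y)=y^{k/2}e^{-2\pi y}$ for $y>0$ and $W(y)=0$ for $y<0$. In the Maass case $W(y)=\sqrt{|y|}K_{it_f}(2\pi|y|)$. In either case $\lambda(-n)=\iota\lambda(n)$ with a fixed sign $\iota$. The series $L(s,f)=\sum_{n\geqslant1}\lambda(n)n^{-s}$ continues to an entire function.

\begin{thm}\label{thm: gaps}
There is an absolute constant $\delta>0$ with the following property. If $T$ is large enough in terms of $f$, then $L(1/2+it,f)$ has a zero of odd order with
\[
T\leqslant t\leqslant T+T^{2/5-\delta}.
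\]
\end{thm}

We derive this in \S\ref{sec: proof gaps} from a bound for the integral of $F$ along a short piece of a ray that passes just above the point $1/\sqrt q$.

\begin{thm}\label{thm: integral}
Fix $y_0>0$. Let $T$ be large, $\tau=2\pi y_0/T$ and $T^{1/3}\leqslant U\leqslant T^{1/2}$. Let $V$ be smooth and supported in $|\xi-1/\sqrt q|\leqslant 1/U$, with $V^{(j)}\ll_jT^{j/2}$ for $j\geqslant0$. Set
\[
I(V)=T\int_0^\infty F(\xi+i\tau\xi)\,\xi^{-iT}V(\xi)\rd\xi .
\]
If $q$ is not a square, then
\begin{equation}\label{eq: main bound}
I(V)\ll (T/U)^{5/6-\delta_1}
\end{equation}
for an absolute constant $\delta_1>0$. If $q$ is a square, then
\begin{equation}\label{eq: square bound}
I(V)\ll TU^{-3/2}.
\end{equation}
\end{thm}

The trivial bound is $T/U$. The saving beyond the exponent $5/6$ comes from the following bilinear estimate.

\begin{thm}\label{thm: bilinear}
For every integer $B\geqslant1$ there is $\delta(B)>0$ with the following property. Let $0<s<1$. Let $\mu$ and $\nu$ be complex measures on $[2,3]\times[0,1]$ and $[0,1]^2$ respectively, such that $|\mu|$ and $|\nu|$ give mass at most $s^2$ to every square of side $s$. Then, for real $\Lambda$ with $s^{-1}\leqslant|\Lambda|\leqslant s^{-B}$,
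\begin{equation}\label{eq: bilinear}
\iint e\bigg(\Lambda\frac{(y-y')^2}{x-x'}\bigg)\rd\mu(x,y)\rd\nu(x',y')\ll_Bs^{\delta(B)}.
\end{equation}
\end{thm}

The measures are controlled only at the scale $s$, while the phase may oscillate at the far smaller scale $s^{-B}$. This is needed in our application, where the frequency is about the square of the number of points carrying each measure.

Several parts of the argument are borrowed. Integrating along a ray close to the real axis is Hardy's device. The Farey dissection and the transformation of the arcs follow Jutila \cite{Jut}, with expansions at all cusps as in \cite{BMN}. They lead to a spacing problem of the kind studied by Bombieri and Iwaniec \cite{BI}. The observation that any saving in the off-diagonal terms after Cauchy's inequality is enough to pass the Weyl barrier is made in \cite{HMSS}. The proof of Theorem \ref{thm: bilinear} uses H\"older's inequality as in Vinogradov's method and the duality argument of Hal\'asz and Montgomery (see \cite[Chapters 8, 9]{IK}). It selects a suitable scale by the pigeonhole principle, in the spirit of the multi-scale arguments of Bourgain \cite{Bou} and Hochman \cite{Hoc}.

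\subsection{Comparison with the results of Jutila and with the Weyl bound}\label{sec: comparison}

It will be seen in \S\ref{sec: proof gaps} that a zero occurs in every interval of length $UT^\varepsilon$ once $I(V)\ll T^{1/2-\varepsilon}$. Thus \eqref{eq: square bound} gives Jutila's exponent \eqref{eq: Jutila} for all square levels, and the new case of Theorem \ref{thm: gaps} is that of non-square level.

The path in $I(V)$ is close to a horocycle arc of length about $T/U$, so $I(V)$ is essentially a twisted horocycle integral as considered by Venkatesh \cite{Ven}. For such integrals $5/6$ is the exponent of Weyl type; compare \cite{FFT,TV}. The inequality $(T/U)^{5/6}<T^{1/2}$ holds exactly when $U>T^{2/5}$.

Our gain beyond $2/5$ is very small. The proof allows $\delta=10^{-31}$, and we have not optimized it. We do not reach Jutila's exponent $1/3$ for non-square level, which would require the exponent $3/4$ in \eqref{eq: main bound}.

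\subsection*{Notation}

We write $e(x)=e^{2\pi ix}$ and $\xi_0=1/\sqrt q$, and $c\sim C$ means $C\leqslant c<2C$. Squares have sides parallel to the axes. Implied constants may depend on $f$, on $y_0$, and on the constants in the hypotheses. The letter $A$ denotes a constant that may be taken as large as we please, and a quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$.

\section{Preliminaries}

\subsection{Expansions at the cusps}

For the standard facts below see \cite[Chapters 14, 15]{IK} and \cite{DFI}. The function $F$ is bounded on the upper half plane. For some $b_0>0$ we have
\begin{equation}\label{eq: W}
y^jW^{(j)}(y)\ll_{j,A}\min\{|y|^{b_0},|y|^{-A}\}.
\end{equation}
Since $f$ is a cusp form for the normal subgroup $\Gamma(q)$, every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\BZ)$ gives an expansion
\begin{equation}\label{eq: cusp}
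F(z)=\bigg(\frac{|cz+d|}{cz+d}\bigg)^k\sum_{l\neq0}\frac{\lambda_\gamma(l)}{\sqrt{|l|}}W\bigg(\frac{l\Im\gamma z}{q}\bigg)e\bigg(\frac{l\Re\gamma z}{q}\bigg).
\end{equation}
The sequence $\lambda_\gamma$ depends only on $\gamma$ modulo $q$. Parseval's identity and the boundedness of $F$ give
\begin{equation}\label{eq: mean square}
\sum_{0<|l|\leqslant N}|\lambda_\gamma(l)|^2\ll N.
\end{equation}
The Fricke involution sends a newform to a multiple of its dual. Hence there is $\epsilon_f$ of modulus one with
\begin{equation}\label{eq: Fricke}
F\big(1/(q\bar z)\big)=\epsilon_f(\bar z/|z|)^k\,\overline{F(z)}.
\end{equation}

\subsection{Oscillatory integrals and exponential sums}

\begin{lem}\label{lem: phase}
Fix a compact interval $J\subset(0,\infty)$. Let $X\geqslant1$. Let $w$ be smooth and supported in $J$ {\rm(}in $J\times J$ for part {\rm(3))}, with derivatives of order $j$ bounded by $O_j(X^j)$ for all $j\geqslant0$.

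{\rm(1)} If $h$ is real, with $|h'|\gg Z$ and $h^{(j)}\ll_jZ$ on $J$ for $j\geqslant1$, then $\int w(u)e(h(u))\rd u\ll_A(X/Z)^A$.

{\rm(2)} For real $\alpha\neq0$ and $\beta$,
\[
\int w(u)e(\alpha u^2-\beta u)\rd u=\frac{e(\operatorname{sgn}(\alpha)/8)}{\sqrt{2|\alpha|}}\,e\bigg(-\frac{\beta^2}{4\alpha}\bigg)\bigg(w\bigg(\frac{\beta}{2\alpha}\bigg)+O\bigg(\frac{X^3}{|\alpha|}\bigg)\bigg).
\]

{\rm(3)} If $X^2T^{1/10}\ll Z\ll T$, then up to a negligible error
\[
\int w(u,v)\exp\big(\mp iZv(u+1/u)\big)\rd u=Z^{-1/2}\exp(\mp2iZv)\,\widetilde w(v),
\]
where $\widetilde w$ is supported in $J$ and $\widetilde w^{(j)}\ll_jX^j$.
\end{lem}

Part (1) is repeated integration by parts. Part (2) follows from Parseval's formula and the bound $\int|\widehat w(\theta)|\theta^2\rd\theta\ll X^3$. Part (3) is a special case of the Main Theorem of \cite{KPY}.

\begin{lem}\label{lem: standard}
{\rm(1)} Let $N\gg1$ and $Z>0$. If $h$ is real and $|h''|\asymp Z/N^2$ on an interval of length $O(N)$, then the sum of $e(h(l))$ over the integers of that interval is $O(\sqrt Z+N/\sqrt Z)$.

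{\rm(2)} Let $P(u)=\sum_{|\alpha|\leqslant\ell}c_\alpha u^\alpha$ be a real polynomial in two variables, and let $S$ be a unit square containing the origin. Then
\[
\int_Se(P(u))\rd u\ll_\ell\Big(1+\max_{\alpha\neq0}|c_\alpha|\Big)^{-1/\ell}.
\]

{\rm(3)} Let $c\geqslant1$ be an integer. The number of solutions of $ad\equiv1\pmod c$, with $a$ and $d$ in intervals of lengths $M_1$ and $M_2$, is
\[
\ll_\varepsilon\frac{M_1M_2}{c}+c^{1/2+\varepsilon}\Big(1+\frac{M_1}c\Big)\Big(1+\frac{M_2}c\Big).
\]
\end{lem}

These are, in order, van der Corput's second derivative test \cite[Chapter 8]{IK}, the estimate of \cite[Proposition 2.1]{SW}, and the usual consequence of Weil's bound for Kloosterman sums (see \cite{Shp}).

\subsection{A spacing lemma}

Suppose that $q$ is not a square. Then $c^2-qd^2\neq0$ for integers $c\neq0$ and $d$, so
\begin{equation}\label{eq: Liouville}
|c|\,|c\xi_0+d|\gg1.
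\end{equation}
For $\sqrt U\ll C\ll U$, let $\mathcal F(C)$ be the set of $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\BZ)$ with
\[
0\leqslant a<c,\qquad c\sim C,\qquad c\xi_0+d\ll C/U,
\]
the last implied constant being fixed and sufficiently large. Put $R_C=C^2/U$.

\begin{lem}\label{lem: spacing}
Let $0<s\ll1$.

{\rm(1)} The number of $\gamma\in\mathcal F(C)$ with $c$ in a given interval of length $sC$ is $O(1+sR_C)$. In particular $|\mathcal F(C)|\ll R_C$.

{\rm(2)} The number of these $\gamma$ for which, in addition, $a/c$ lies in a given interval of length $s$ is $O(s^2R_C+R_C^{4/5})$.
\end{lem}

\begin{proof}
For $\theta\geqslant1$ consider the unimodular lattice
\[
\mathcal L_\theta=\big\{\big(c/\theta,\ \theta(c\xi_0+d)\big):c,d\in\BZ\big\}.
\]
By \eqref{eq: Liouville}, its non-zero vectors have length $\gg1$, uniformly in $\theta$.

For (1) we may assume $s\geqslant1/U$, because $R_C\ll U$. Take $\theta=\sqrt{sU}$. The pairs $(c,d)$ to be counted give points of $\mathcal L_\theta$ in a square of side $O(\sqrt{sR_C})$. Since $(c,d)$ determines $\gamma$, the claim follows.

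For (2) put $M=\sqrt{R_C}$ and
\[
g=\begin{pmatrix}U^{-1/2}&\xi_0U^{1/2}\\0&U^{1/2}\end{pmatrix}.
\]
Since $a\xi_0+b=(a(c\xi_0+d)-1)/c\ll C/U$, all entries of $\gamma g$ are $O(M)$. The rows of $g$ generate $\mathcal L_{\sqrt U}$. Hence $g=\gamma_0g_0$ with $\gamma_0\in\SL_2(\BZ)$ and $g_0$ in a fixed compact subset of $\SL_2(\mathbb R)$. Let $w_1,w_2$ be the entries of the first column of $g_0$. Rotating the basis by a right angle if necessary, we may assume $|w_2|\asymp1$.

The integer matrix $\gamma\gamma_0=\left(\begin{smallmatrix}a_1&b_1\\c_1&d_1\end{smallmatrix}\right)$ has entries $O(M)$, and
\[
a_1w_1+b_1w_2=a/\sqrt U,\qquad c_1w_1+d_1w_2=c/\sqrt U.
\]
These equations imply $a_1c-c_1a=w_2\sqrt U$, so that $a_1=c_1a/c+O(1)$. Fix $c_1\neq0$. Then $d_1$ lies in an interval of length $O(sM)$, and $a_1$ lies in an interval of length $O(s|c_1|+1)$. Also $a_1d_1\equiv1\pmod{c_1}$, and $b_1$ is determined by the other entries. By Lemma \ref{lem: standard} (3) there are $O(s^2M+M|c_1|^{-1/2+\varepsilon})$ possibilities. The value $c_1=0$ contributes $O(M)$ matrices. Summing over $c_1\ll M$ gives $O(s^2M^2+M^{3/2+\varepsilon})$, which suffices.
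\end{proof}

\section{Application of modularity and Farey dissection}

\subsection{Transformation of a single arc}

For $\gamma\in\SL_2(\BZ)$ with $c>0>d$ define
\begin{equation}\label{eq: xy}
x_\gamma=\frac1q\bigg(\frac ac+\frac1{2c|d|}\bigg),\qquad y_\gamma=\sqrt{\frac{2T}{\pi qc|d|}}.
\end{equation}

\begin{lem}\label{lem: arc}
Let $\gamma\in\SL_2(\BZ)$ with $c\sim C\leqslant T$, and suppose that $r=-d/c$ is positive and $r\asymp1$. Assume
\begin{equation}\label{eq: arc conditions}
T^{-9/10}\leqslant\rho\ll T^{-1/3},\qquad X\geqslant1,\qquad X^2\ll T^{9/10}\rho .
\end{equation}
Let $\psi$ be smooth and supported where $\pm(\xi-r)\in[\rho,4\rho]$, with $\psi^{(j)}\ll_j(X/\rho)^j$. Put $N=TC^2\rho^2$. Then, up to a negligible error,
\[
T\int F(\xi+i\tau\xi)\xi^{-iT}\psi(\xi)\rd\xi=\frac1{C\sqrt\rho}\sum_{l\geqslant1}\lambda_\gamma(l)\,w_\gamma\Big(\frac lN\Big)e\big(x_\gamma l\mp y_\gamma\sqrt l\big),
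\]
where $w_\gamma$ is supported in a fixed compact subinterval of $(0,\infty)$ and $w_\gamma^{(j)}\ll_jX^j$.
\end{lem}

\begin{proof}
Write $v=\xi-r$ and $z=\xi+i\tau\xi$, so that $cz+d=c(v+i\tau\xi)$. From $\gamma z=a/c-1/(c(cz+d))$ we obtain
\[
h:=\Im\gamma z=\frac{\tau\xi}{c^2(v^2+\tau^2\xi^2)}\asymp\frac1N,\qquad
\Re\gamma z=\frac ac-\frac1{c^2v}+\frac{\tau\xi}{v}h.
\]
Insert \eqref{eq: cusp}, and change the variable to $v'=v/(1+v/(2r))$. Then
\[
\frac1v=\frac1{v'}-\frac1{2r},\qquad \log\Big(1+\frac vr\Big)=\frac{v'}r+O(|v|^3).
\]
The left side of the asserted formula becomes
\[
Tr^{-iT}\sum_{l\neq0}\frac{\lambda_\gamma(l)}{\sqrt{|l|}}e(x_\gamma l)\int g(v',l)\exp\bigg(-i\bigg(\frac{Tv'}r+\frac{2\pi l}{qc^2v'}\bigg)\bigg)\rd v'.
\]
Here $g$ is the product of $\psi$, the Jacobian, the automorphy factor in \eqref{eq: cusp}, and
\[
W\Big(\frac{lh}q\Big)\,e\Big(\frac{lh\tau\xi}{qv}\Big)\exp\Big(-iT\Big(\log\Big(1+\frac vr\Big)-\frac{v'}r\Big)\Big).
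\]
Since $\tau\ll\rho$ and $T\rho^3\ll1$, it follows from \eqref{eq: W} that
\[
(\rho\,\partial_{v'})^i(l\,\partial_l)^jg(v',l)\ll_{i,j,A}X^i(1+|l|/N)^{-A}.
\]

Unless $l>0$ and $l\asymp N$, the derivative of the phase has size $T(1+|l|/N)$. Such $l$ contribute negligibly by Lemma \ref{lem: phase} (1) and \eqref{eq: mean square}, so we may insert a smooth cut-off to $l\asymp N$. Now substitute
\[
v'=\pm v_0u,\qquad v_0=\sqrt{2\pi lr/(qc^2T)}\asymp\rho .
\]
The exponential turns into $\exp(\mp i\pi y_\gamma\sqrt l(u+1/u))$. Apply Lemma \ref{lem: phase} (3) with second variable $\sqrt{l/N}$ and $Z=\pi y_\gamma\sqrt N\asymp T\rho$. The resulting amplitude has size $TN^{-1/2}\rho(T\rho)^{-1/2}=1/(C\sqrt\rho)$.
\end{proof}

We use Lemma \ref{lem: arc} together with a smooth partition of unity
\begin{equation}\label{eq: dyadic}
1=\omega_0(\xi-r)+\sum_\pm\sum_\rho\omega\big(\pm(\xi-r)/\rho\big),\qquad \rho=2^jT^{-9/10},\quad j\geqslant0.
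\end{equation}
Here $\omega$ is a fixed function supported in $[1,4]$, and $\omega_0$ is bounded and supported in $|\xi-r|\ll T^{-9/10}$. The part of $I(V)$ cut out by $\omega_0$ is trivially $O(T^{1/10})$.

\subsection{The case of square level}

If $q$ is a square, choose $\gamma$ with $c=\sqrt q$ and $d=-1$, so that $r=\xi_0$. Insert \eqref{eq: dyadic} into $I(V)$. Only $\rho\leqslant1/U$ occur, and \eqref{eq: arc conditions} holds with $X=1+\rho\sqrt T$. By Lemma \ref{lem: arc} and \eqref{eq: mean square},
\[
I(V)\ll T^{1/10}+\sum_{\rho\leqslant1/U}\rho^{-1/2}\cdot T\rho^2\ll TU^{-3/2}.
\]
This proves \eqref{eq: square bound}. In the rest of the proof of Theorem \ref{thm: integral} we assume that $q$ is not a square.

\subsection{The dissection}

Let $\kappa>0$ be a small absolute constant, to be chosen in \S\ref{sec: proof integral}. Put
\begin{equation}\label{eq: parameters}
Y=T/U,\qquad K=Y^\kappa,\qquad R=Y^{1/3}K,\qquad L=Y/R,\qquad Q=\sqrt{RU}.
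\end{equation}
Then $L=T/Q^2$, $R\leqslant U$ and $Q^2\geqslant\sqrt T$. We also record
\begin{equation}\label{eq: two sizes}
L^2R=Y^{5/3}K^{-1},\qquad L^{3/2}R^2=Y^{5/3}K^{1/2}.
\end{equation}

Fix a smooth function $\chi\geqslant0$ with $\chi(y)=0$ for $y\leqslant1/2$ and $\chi(y)=1$ for $y\geqslant3/4$. Let $\gamma$ run over the matrices in $\SL_2(\BZ)$ with $0\leqslant a<c$, and define
\[
\chi_\gamma(\xi)=\frac{\chi\big(\Im\gamma(\xi+i/Q^2)\big)}{\sum_{\gamma'}\chi\big(\Im\gamma'(\xi+i/Q^2)\big)}.
\]
Every orbit of $\SL_2(\BZ)$ contains a point of height at least $\sqrt3/2$, so the denominator is at least $1$. It has $O(1)$ non-zero terms, because a unimodular lattice has $O(1)$ primitive vectors of length at most $\sqrt2$. From
\[
\Im\gamma(\xi+i/Q^2)=\frac1{Q^2(c\xi+d)^2+c^2/Q^2}
\]
we see that $\chi_\gamma^{(j)}\ll_jQ^{2j}$, and that $\chi_\gamma(\xi)=0$ unless $c\leqslant\sqrt2Q$ and $|c\xi+d|\leqslant\sqrt2/Q$.

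If $\chi_\gamma V$ is not identically zero, then $c\xi_0+d\ll1/Q+c/U$. Together with \eqref{eq: Liouville} this forces $c\gg\sqrt U$, and hence $c\xi_0+d\ll c/U$. So $\gamma\in\mathcal F(C)$ for a power of two $C$ with $\sqrt U\ll C\ll Q$. By Lemma \ref{lem: spacing} there are $O(R)$ such $\gamma$ in all.

Write $V=\sum_\gamma\chi_\gamma V$ and insert \eqref{eq: dyadic}, with $r=-d/c$, in each term. Only $\rho\ll1/(CQ)$ occur. It is convenient to put
\[
D=Q/C,\qquad \vartheta=C^2\rho .
\]
Then
\begin{equation}\label{eq: relations}
\begin{gathered}
1\ll D\ll\sqrt R,\qquad \vartheta\ll1/D,\qquad R_C=R/D^2,\\
T\rho=LD^2\vartheta,\qquad N=T\rho\,\vartheta\ll L .
\end{gathered}
\end{equation}
In Lemma \ref{lem: arc} we may take $X=1+\rho Q^2\ll D$. The conditions \eqref{eq: arc conditions} hold because $\rho\ll1/U$ and
\[
(\rho Q^2)^2/(T\rho)\ll D/L\ll T^{-1/5}.
\]
We arrive at
\begin{equation}\label{eq: I to S}
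I(V)\ll RT^{1/10}+(\log T)^2\max|S|,
\end{equation}
where
\begin{equation}\label{eq: S}
S=\frac1{\sqrt\vartheta}\sum_{\gamma\in\mathcal F}\sum_{l\geqslant1}\lambda_\gamma(l)\,w_\gamma\Big(\frac lN\Big)e\big(x_\gamma l\mp y_\gamma\sqrt l\big),\qquad w_\gamma^{(j)}\ll_jD^j.
\end{equation}
The maximum is over $C$, $\rho$, the sign, and the intersections $\mathcal F$ of $\mathcal F(C)$ with the residue classes modulo $q$. In particular $\lambda_\gamma$ is the same for all $\gamma\in\mathcal F$. We may assume $N\gg1$, since otherwise the sum is empty.

\section{Application of the Cauchy--Schwarz inequality and the Poisson formula}

By the Cauchy--Schwarz inequality in $l$, \eqref{eq: mean square} and \eqref{eq: relations},
\begin{equation}\label{eq: Cauchy}
|S|^2\ll T\rho\sum_{\gamma,\gamma'\in\mathcal F}G(\gamma,\gamma'),
\end{equation}
where
\[
G(\gamma,\gamma')=\sum_{l\geqslant1}w_\gamma\Big(\frac lN\Big)\overline{w_{\gamma'}\Big(\frac lN\Big)}\,e\big((x_\gamma-x_{\gamma'})l\mp(y_\gamma-y_{\gamma'})\sqrt l\big).
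\]
Choose $y_*\asymp\sqrt T/C$ so that $\tilde y_\gamma=y_\gamma/y_*$ lies in $[0,1]$ for all $\gamma\in\mathcal F$. Note that $y_*\sqrt N\asymp T\rho$. Since $c|d|=\xi_0c^2(1+O(1/U))$, confining $\tilde y_\gamma$ to an interval of length $s$ confines $c$ to an interval of length $O((s+1/U)C)$. Also $x_\gamma=a/(qc)+O(1/U)$. Lemma \ref{lem: spacing} therefore gives
\begin{align}
\#\{\gamma\in\mathcal F:\tilde y_\gamma\in J\}&\ll1+sR_C&&(0<s\ll1),\label{eq: count 1}\\
\#\{\gamma\in\mathcal F:(x_\gamma,\tilde y_\gamma)\in J'\times J\}&\ll s^2R+R^{4/5}&&(1/U\leqslant s\ll1),\label{eq: count 2}
\end{align}
for any intervals $J,J'$ of length $s$.

\subsection{The bound of Weyl strength}

\begin{lem}\label{lem: Weyl}
For $0<s_0\leqslant1$ we have
\[
T\rho\sum_{|\tilde y_\gamma-\tilde y_{\gamma'}|\leqslant s_0}|G(\gamma,\gamma')|\ll Y^{5/3}\big(K^{-1}+K^{1/2}\vartheta^{3/2}s_0^{1/2}\big).
\]
\end{lem}

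\begin{proof}
Fix $\gamma$. By \eqref{eq: count 1}, only $O(1)$ matrices $\gamma'$ have $|\tilde y_\gamma-\tilde y_{\gamma'}|\leqslant1/R_C$. For these we use $G(\gamma,\gamma')\ll N$.

For $s\geqslant1/R_C$ there are $O(sR_C)$ matrices $\gamma'$ with $|\tilde y_\gamma-\tilde y_{\gamma'}|\sim s$. For these, Lemma \ref{lem: standard} (1), partial summation and $N\ll T\rho$ give
\[
G(\gamma,\gamma')\ll D\big(\sqrt{T\rho s}+N/\sqrt{T\rho s}\big)\ll D\sqrt{T\rho/s}.
\]
Summing over dyadic $s\leqslant s_0$ and then over $\gamma$, we obtain the bound
\[
T\rho\big(R_CN+DR_C^2\sqrt{T\rho s_0}\big)=L^2RD^2\vartheta^3+L^{3/2}R^2\vartheta^{3/2}s_0^{1/2}.
\]
Now use $D^2\vartheta^3\ll1$ and \eqref{eq: two sizes}.
\end{proof}

With $s_0=1$, the lemma shows that
\begin{equation}\label{eq: target}
|S|^2\ll Y^{5/3}K^{-1}
\end{equation}
whenever $\vartheta\leqslant1/K$. Our goal is to prove \eqref{eq: target} in general, so from now on $\vartheta>1/K$. By \eqref{eq: relations}, this implies
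\begin{equation}\label{eq: generic}
D\ll K,\qquad L/K\ll T\rho\ll LK.
\end{equation}

\subsection{Analysis of the distant pairs}

The points $(x_\gamma,\tilde y_\gamma)$ lie in a bounded region. Cover it by $O(K^{20})$ disjoint squares of side $K^{-10}$. Call a pair of these squares, with centres $(x_0,\tilde y_0)$ and $(x_0',\tilde y_0')$, \emph{distant} if $|\tilde y_0-\tilde y_0'|>K^{-3}$. By Lemma \ref{lem: Weyl} with $s_0=2K^{-3}$, the other pairs contribute $O(Y^{5/3}K^{-1})$ to \eqref{eq: Cauchy}.

Fix a distant pair of squares. Let $\mathcal E$ and $\mathcal E'$ be the corresponding subsets of $\mathcal F$. For $\gamma\in\mathcal E$ and $\gamma'\in\mathcal E'$, the Poisson formula and the substitution $l=Nu^2$ give
\[
G(\gamma,\gamma')=2N\sum_{m\in\BZ}\int w(u)e(\alpha_mu^2-\beta u)\rd u.
\]
Here $w(u)=u\,w_\gamma(u^2)\overline{w_{\gamma'}(u^2)}$ for $u>0$, $w(u)=0$ for $u\leqslant0$, and
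\[
\alpha_m=N(x_\gamma-x_{\gamma'}-m),\qquad \beta=\pm\sqrt N(y_\gamma-y_{\gamma'}).
\]
We have $|\beta|\asymp T\rho|\tilde y_0-\tilde y_0'|\gg LK^{-4}$. By Lemma \ref{lem: phase} (1), the sum over those $m$ for which $|\alpha_m|\asymp|\beta|$ fails is negligible. Put $\Delta=x_0-x_0'-m$. As the side $K^{-10}$ is much smaller than $K^{-3}$, we may restrict to those $m$ with
\begin{equation}\label{eq: Delta}
|\Delta|\asymp|\tilde y_0-\tilde y_0'|/\vartheta,\qquad\text{so that}\qquad K^{-3}\ll|\Delta|\ll K.
\end{equation}
This is a set of $O(K)$ integers depending only on the pair of squares.

For such $m$ apply Lemma \ref{lem: phase} (2). The factor in front has size $N|\alpha_m|^{-1/2}\ll\sqrt LK^2$, and the error inside the bracket is $O(K^7/L)$. In the amplitude $|\alpha_m|^{-1/2}w(\beta/(2\alpha_m))$, but not in the phase, replace $\alpha_m$ and $\beta$ by their values at the centres of the squares. Each of them changes by a factor $1+O(K^{-7})$. Since $w'\ll K$, the total error for given $\gamma,\gamma',m$ is $O(\sqrt LK^{-4})$.

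After this replacement, the amplitude is a function of $\gamma$ times a function of $\gamma'$. Summing over $m$ and over the distant pairs of squares, and using $T\rho\ll LK$, we obtain the following.

\begin{lem}\label{lem: reduction}
If $\vartheta>1/K$, then
\begin{equation}\label{eq: reduction}
|S|^2\ll Y^{5/3}K^{-1}+L^{3/2}R^2K^{-2}+L^{3/2}K^{44}\max|\mathcal B|.
\end{equation}
The maximum is over sums
\begin{equation}\label{eq: B}
\mathcal B=\sum_{\gamma\in\mathcal E}\sum_{\gamma'\in\mathcal E'}\zeta_\gamma\zeta'_{\gamma'}\,e\bigg(-\frac{y_*^2(\tilde y_\gamma-\tilde y_{\gamma'})^2}{4(x_\gamma-x_{\gamma'}-m)}\bigg),\qquad|\zeta_\gamma|,|\zeta'_{\gamma'}|\leqslant1,
\end{equation}
attached to a distant pair of squares and an integer $m$ satisfying \eqref{eq: Delta}.
\end{lem}

\section{Proof of Theorem \ref{thm: bilinear}}

The notation in this section is independent of the previous ones. Implied constants depend only on $B$, and we may assume that $s$ is small. Put
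\[
n=24B^2+8,\qquad \theta=\frac1{2n+2},\qquad \ell=\frac{B+1}\theta,\qquad J=2\ell,\qquad \eta=s^{1/(48\ell^3)}.
\]
We shall prove the theorem with $\delta(B)=1/(96n\ell^3)$.

After H\"older's inequality we face a large family of phases. We shall find a scale at which many of them differ from each other by enough to cause cancellation, yet by so little that their differences are nearly constant on squares of side $s$.

\subsection{H\"older's inequality}

For a tuple $\bp=((x_i,y_i))_{1\leqslant i\leqslant2n}$ of points of $[2,3]\times[0,1]$, let
\[
\Phi_\bp(x',y')=\Lambda\sum_{i=1}^{2n}(-1)^i\frac{(y_i-y')^2}{x_i-x'}.
\]
Both measures have total variation $O(1)$. By H\"older's inequality, the $2n$-th power of the absolute value of the left side of \eqref{eq: bilinear} is
\[
\ll\int\bigg|\int e(\Phi_\bp)\rd|\nu|\bigg|\rd|\mu|^{\otimes2n}(\bp).
\]
So we may assume that $\mu$ and $\nu$ are non-negative, and it is enough to show that
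\begin{equation}\label{eq: after Holder}
\int\bigg|\int e(\Phi_\bp)\rd\nu\bigg|\rd\mu^{\otimes2n}(\bp)\ll\eta.
\end{equation}

Choose powers of two $r_0<r_1<\dots<r_J$ with $r_j\asymp s^{1/2-(1/2-\theta)j/J}$. Then
\begin{equation}\label{eq: scales}
r_0\asymp s^{1/2},\qquad r_J\asymp s^\theta,\qquad(r_j/r_{j-1})^\ell\ll s^{-1/4}.
\end{equation}
For a point $o\in[0,1]^2$ let $S_j(o)$ be the half-open dyadic square of side $r_j$ containing $o$. Call a dyadic square $S$ of side $r_j$ \emph{good} for $\bp$ if
\[
\bigg|\int_Se(\Phi_\bp)\rd\nu\bigg|\leqslant\eta r_j^2 .
\]
Among the squares $S_j(o)$, the maximal good ones are disjoint and have total area $O(1)$. Hence
\[
\bigg|\int e(\Phi_\bp)\rd\nu\bigg|\ll\eta+\nu\{o:\text{no }S_j(o)\text{ is good for }\bp\}.
\]
By Fubini's theorem, \eqref{eq: after Holder} follows if we prove, for each fixed $o=(o_1,o_2)$, that
\begin{equation}\label{eq: bad set}
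\mu^{\otimes2n}\{\bp:\text{no }S_j(o)\text{ is good for }\bp\}\ll\eta .
\end{equation}

A vertical strip of width $w\geqslant s$ has $\mu$-measure $O(w)$. So the tuples with $|x_i-x_{i'}|<s^\theta$ for some $i\neq i'$ have measure $O(s^\theta)=O(\eta)$. Let $m$ be the restriction of $\mu^{\otimes2n}$ to the remaining tuples. It suffices to prove \eqref{eq: bad set} for $m$.

\subsection{Selection of a scale}

Expand $\Phi_\bp(o+u)=\sum_\alpha c_\alpha(\bp)u^\alpha$, where $\alpha=(\alpha_1,\alpha_2)$. Only $\alpha_2\leqslant2$ occur. Since $x_i-o_1\geqslant1$, we have $c_\alpha\ll|\Lambda|$ uniformly in $\alpha$. We shall use the explicit formula
\begin{equation}\label{eq: power sums}
c_{(l-1,2)}(\bp)=\Lambda\sum_{i=1}^{2n}(-1)^it_i^{\,l},\qquad t_i=\frac1{x_i-o_1},\qquad l\geqslant1.
\end{equation}
Let $P_\bp$ be the Taylor polynomial of $\Phi_\bp$ at $o$ of degree $\ell$. On $S_J(o)$ we have
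\begin{equation}\label{eq: Taylor}
\Phi_\bp-P_\bp\ll|\Lambda|r_J^\ell\ll s.
\end{equation}

Let $\mathcal A_j$ be the partition of the set of tuples according to the values of the integers
\[
\big\lfloor c_\alpha(\bp)r_j^{|\alpha|}\big\rfloor,\qquad1\leqslant|\alpha|\leqslant\ell,\quad\alpha_2\leqslant2.
\]
There are at most $3\ell$ such $\alpha$. As $r_j/r_{j-1}$ is an integer, $\mathcal A_j$ refines $\mathcal A_{j-1}$.

\begin{lem}\label{lem: atoms}
The partition $\mathcal A_0$ has $O(s^{-6B^2})$ atoms. Every atom of $\mathcal A_J$ has $m$-measure $O(s^{6B^2+2})$.
\end{lem}

\begin{proof}
For $j=0$, the integer attached to $\alpha$ takes $O(1+s^{-B+|\alpha|/2})$ values. This is $O(1)$ if $|\alpha|\geqslant2B$. It is $O(s^{-B})$ for each of the at most $6B$ other $\alpha$. This proves the first claim.

Now consider an atom of $\mathcal A_J$, and fix the $n$ points with odd index. For $1\leqslant l\leqslant n$, formula \eqref{eq: power sums} confines the power sum $t_2^l+t_4^l+\dots+t_{2n}^l$ to an interval of length
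\[
|\Lambda|^{-1}r_J^{-l-1}\ll s^{1-\theta(n+1)}=s^{1/2}.
\]
Moreover the $x_i$ are $s^\theta$-separated. Up to constants, both conditions persist when each $x_i$ is moved by at most $s$. By the bound for vertical strips, the measure of the admissible $(x_2,x_4,\dots,x_{2n})$ is therefore bounded by a constant times the Lebesgue measure of a set defined by conditions of the same shape.

The map from $(x_2,x_4,\dots,x_{2n})$ to the $n$ power sums is at most $n!$-to-one. Its Jacobian is comparable to a Vandermonde determinant, and so is
\[
\gg s^{\theta n(n-1)/2}\geqslant s^{n/4}
\]
on this set. The Lebesgue measure is thus $O(s^{n/2-n/4})$, and $n/4=6B^2+2$.
\end{proof}

Let $m_j(\bp)$ be the $m$-measure of the atom of $\mathcal A_j$ containing $\bp$. By Lemma \ref{lem: atoms}, the tuples with $m_0(\bp)\leqslant s^{6B^2+1}$ have total measure $O(s)$. All other tuples satisfy $m_J(\bp)\ll s\,m_0(\bp)$. Each of them therefore lies in one of the sets
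\[
\mathcal G_j=\big\{\bp:m_j(\bp)\leqslant C_0s^{1/J}m_{j-1}(\bp)\big\},\qquad1\leqslant j\leqslant J,
\]
where $C_0$ is a suitable constant. Note that $\mathcal G_j$ is a union of atoms of $\mathcal A_j$.

\subsection{Cancellation at the selected scale}

\begin{lem}\label{lem: one scale}
Let $1\leqslant j\leqslant J$ and $S=S_j(o)$. For every atom $\mathcal C$ of $\mathcal A_{j-1}$,
\[
\int_{\mathcal C\cap\mathcal G_j}\bigg|\int_Se(\Phi_\bp)\rd\nu\bigg|\rd m(\bp)\ll\eta^2r_j^2\,m(\mathcal C).
\]
\end{lem}

\begin{proof}
We have $\nu(S)\ll r_j^2$, so by \eqref{eq: Taylor} we may replace $\Phi_\bp$ by $P_\bp$. Fix $\bp_0\in\mathcal C$. For suitable $\zeta(\bp)$ of modulus one, the left side is then at most $\int_S|g|\rd\nu$, where
\[
g(u)=\int_{\mathcal C\cap\mathcal G_j}\zeta(\bp)\,e\big(P_\bp(u)-P_{\bp_0}(u)\big)\rd m(\bp).
\]
For $\bp\in\mathcal C$ and $1\leqslant|\alpha|\leqslant\ell$ we have $|c_\alpha(\bp)-c_\alpha(\bp_0)|\leqslant r_{j-1}^{-|\alpha|}$. By \eqref{eq: scales}, the gradient of $P_\bp-P_{\bp_0}$ on $S$ is
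\[
\ll r_j^{-1}(r_j/r_{j-1})^\ell\ll s^{-3/4}.
\]
Cut $S$ into equal squares of side between $s/2$ and $s$. On each of them $g$ varies by $O(s^{1/4}m(\mathcal C))$. The hypothesis on $\nu$ now gives
\begin{equation}\label{eq: to Lebesgue}
\int_S|g|\rd\nu\ll\int_S|g(u)|\rd u+s^{1/4}r_j^2\,m(\mathcal C).
\end{equation}

Put $\|\bp-\bp'\|=\max_{1\leqslant|\alpha|\leqslant\ell}|c_\alpha(\bp)-c_\alpha(\bp')|r_j^{|\alpha|}$. Expanding the square and using Lemma \ref{lem: standard} (2), we find
\[
\frac1{r_j^2}\int_S|g(u)|^2\rd u\ll\iint_{(\mathcal C\cap\mathcal G_j)^2}\big(1+\|\bp-\bp'\|\big)^{-1/\ell}\rd m(\bp)\rd m(\bp').
\]
Let $Z=s^{-1/(12\ell^2)}$. For fixed $\bp$, the tuples $\bp'\in\mathcal C\cap\mathcal G_j$ with $\|\bp-\bp'\|\leqslant Z$ lie in $O(Z^{3\ell})$ atoms of $\mathcal A_j$. By the definition of $\mathcal G_j$, each of these atoms has measure $O(s^{1/J}m(\mathcal C))$. So the double integral is
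\[
\ll\big(Z^{3\ell}s^{1/(2\ell)}+Z^{-1/\ell}\big)m(\mathcal C)^2\ll\eta^4m(\mathcal C)^2 .
\]
The lemma follows from \eqref{eq: to Lebesgue} and the Cauchy--Schwarz inequality.
\end{proof}

Sum the bound of Lemma \ref{lem: one scale} over $\mathcal C$ and apply Markov's inequality. This shows that the tuples $\bp\in\mathcal G_j$ for which $S_j(o)$ is not good have $m$-measure $O(\eta)$. The sets $\mathcal G_1,\dots,\mathcal G_J$ cover all tuples outside a set of measure $O(s)$. This proves \eqref{eq: bad set}, and with it Theorem \ref{thm: bilinear}.

\section{Proof of Theorem \ref{thm: integral}}\label{sec: proof integral}

It remains to bound the sum $\mathcal B$ in \eqref{eq: B}. For $\gamma\in\mathcal E$ and $\gamma'\in\mathcal E'$ put
\[
\tilde x_\gamma=\frac52+\frac{2(x_\gamma-x_0)}\Delta,\qquad
\tilde x'_{\gamma'}=\frac12+\frac{2(x_{\gamma'}-x_0')}\Delta .
\]
By \eqref{eq: Delta} these lie in $[2,3]$ and $[0,1]$ respectively. Moreover $\tilde x_\gamma-\tilde x'_{\gamma'}=2(x_\gamma-x_{\gamma'}-m)/\Delta$. So the phase in \eqref{eq: B} is
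\[
\Lambda\frac{(\tilde y_\gamma-\tilde y_{\gamma'})^2}{\tilde x_\gamma-\tilde x'_{\gamma'}},\qquad\Lambda=-\frac{y_*^2}{2\Delta}.
\]
Since $y_*^2\asymp LD^2$, we have $|\Lambda|=Y^{2/3+O(\kappa)}$. Take $s=Y^{-1/40}$. Then $s^{-1}\leqslant|\Lambda|\leqslant s^{-40}$.

A square of side $s$ in the new coordinates is contained in a square of side $O(Ks)$ in the old ones. By \eqref{eq: count 2}, it contains
\[
\ll K^2s^2R+R^{4/5}\ll K^2s^2R
\]
of our points. Consider the measures with masses $\zeta_\gamma$ at $(\tilde x_\gamma,\tilde y_\gamma)$ and $\zeta'_{\gamma'}$ at $(\tilde x'_{\gamma'},\tilde y_{\gamma'})$. After division by a suitable constant multiple of $K^2R$, they satisfy the hypotheses of Theorem \ref{thm: bilinear} with $B=40$. Hence
\[
\mathcal B\ll K^4R^2Y^{-\delta(40)/40}.
\]

Now choose $\kappa=\delta(40)/2000$. Then $\mathcal B\ll R^2K^{-46}$, and \eqref{eq: reduction} together with \eqref{eq: two sizes} yields
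\[
|S|^2\ll Y^{5/3}K^{-1}+L^{3/2}R^2K^{-2}\ll Y^{5/3}K^{-1}.
\]
So \eqref{eq: target} holds in all cases. Since $T\leqslant Y^2$, we conclude from \eqref{eq: I to S} that
\[
I(V)\ll Y^{8/15+\kappa}+Y^{5/6-\kappa/2}(\log Y)^2\ll Y^{5/6-\kappa/3}.
\]
This is \eqref{eq: main bound} with $\delta_1=\kappa/3$.

\section{Proof of Theorem \ref{thm: gaps}}\label{sec: proof gaps}

Put $\delta_2=\delta_1/3$ and $H=T^{2/5-\delta_2}$. We show that $L(1/2-it,f)$ has a zero of odd order with $|t-T|\leqslant H$. Applying this to the dual newform, whose coefficients are $\overline{\lambda(n)}$, and shifting $T$, we obtain the theorem for any $\delta<\delta_2$.

Fix $y_0>0$ with $W(y_0)\neq0$. Put $\tau=2\pi y_0/T$ and $\xi_1=\xi_0(1+\tau^2)^{-1/2}$. Define
\[
\mathcal Z(t)=\int_0^\infty F(\xi+i\tau\xi)\Big(\frac\xi{\xi_1}\Big)^{-it}\frac{\mathrm d\xi}\xi .
\]
The map $z\mapsto1/(q\bar z)$ preserves the ray of integration and acts on it by $\xi\mapsto\xi_1^2/\xi$. By \eqref{eq: Fricke}, the integrand decays rapidly at both ends, and $\mathcal Z(t)=\epsilon\overline{\mathcal Z(t)}$ with $|\epsilon|=1$ independent of $t$. Thus $\epsilon^{-1/2}\mathcal Z(t)$ is real for real $t$.

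Insert \eqref{eq: Fourier} into the Mellin transform along the ray in the region of absolute convergence, and continue analytically. This gives
\[
\mathcal Z(t)=\xi_1^{it}L(1/2-it,f)\,\mathcal W(t),
\]
where
\[
\mathcal W(t)=\int_0^\infty\big(W(\tau\xi)e(\xi)+\iota W(-\tau\xi)e(-\xi)\big)\xi^{-it}\frac{\mathrm d\xi}\xi .
\]
Let $|t-T|\leqslant H$, and split this integral smoothly into dyadic ranges. By \eqref{eq: W} and Lemma \ref{lem: phase} (1), only the first term with $\xi\asymp T$ is not negligible. It has one stationary point, $\xi=t/(2\pi)$, and stationary phase gives
\begin{equation}\label{eq: size of W}
|\mathcal W(t)|=\sqrt{2\pi/t}\,\big|W(y_0t/T)\big|+O(T^{-3/2})\asymp T^{-1/2}.
\end{equation}

Next we bound the mean of $|L|$ from below. Put $H_1=H/\log T$. Moving the contour to $\Re s=2$ and integrating term by term, we have
\[
\int_{-\infty}^\infty L(1/2-it,f)\,e^{-(t-T)^2/H_1^2}\rd t=\sqrt\pi H_1\sum_{n\geqslant1}\frac{\lambda(n)}{n^{1/2-iT}}e^{-(H_1\log n)^2/4}.
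\]
The right side is $\sqrt\pi H_1(1+o(1))$. On the left, the range $|t-T|>H/2$ is negligible, since $L(s,f)$ grows polynomially on the critical line. Therefore
\begin{equation}\label{eq: lower}
\int_{T-H/2}^{T+H/2}|L(1/2-it,f)|\rd t\gg\frac H{\log T}.
\end{equation}

Fix a non-negative $w\in C_c^\infty(-1,1)$ with $w=1$ on $[-1/2,1/2]$, and let
\[
\mathcal M=\frac1H\int\mathcal Z(t)\,w\Big(\frac{t-T}H\Big)\rd t .
\]
Suppose that $L(1/2-it,f)$ has no zero of odd order with $|t-T|\leqslant H$. Then $\epsilon^{-1/2}\mathcal Z(t)$ does not change sign on this interval. By \eqref{eq: size of W} and \eqref{eq: lower},
\begin{equation}\label{eq: M large}
|\mathcal M|\gg\frac1{\sqrt T\log T}.
\end{equation}

On the other hand, with $\check w(v)=\int w(u)e^{-iuv}\rd u$, we have
\[
\mathcal M=\xi_1^{iT}\int_0^\infty F(\xi+i\tau\xi)\,\xi^{-iT}\,\check w\big(H\log(\xi/\xi_1)\big)\frac{\mathrm d\xi}\xi .
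\]
Let $U=T^{2/5-2\delta_2}$. The function $\check w$ decays rapidly, $F$ is bounded, and $\xi_1=\xi_0+O(T^{-2})$. So a smooth truncation to $|\xi-\xi_0|\leqslant1/U$ causes a negligible error. What remains is $\xi_1^{iT}I(V)/T$, for a function $V$ with $V^{(j)}\ll_jH^j\leqslant T^{j/2}$. If $q$ is not a square, Theorem \ref{thm: integral} gives
\[
\mathcal M\ll T^{-1+(3/5+2\delta_2)(5/6-\delta_1)}\ll T^{-1/2-\delta_1/25}.
\]
If $q$ is a square, it gives $\mathcal M\ll T^{-3/5+3\delta_2}$. Either bound contradicts \eqref{eq: M large} for large $T$, and the proof is complete.

\end{document}
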